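# How many copies does the Burr–Erdős–Spencer theorem need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a $k$-vertex graph without isolated vertices. Burr, Erdős and Spencer proved that $r(nH)=(2k-\alpha(H))n+c(H)$ once $n$ reaches some threshold $n_0(H)$. Bucić and Sudakov showed that $n_0(H)\le 2^{O(k)}$ and asked whether $n_0(H)=O(r(H))$. We improve their bound to $2^{O(\Delta)}k$ for graphs of maximum degree $\Delta$ and to $2^{O(\sqrt m)}$ for graphs with $m$ edges. Both bounds are optimal up to the constant in the exponent. We also prove that $n_0(H)\le r(H)^{O(\chi(H))}$ for all $H$, and that $n_0(H)\le r(H)^{1+o(1)}$ for cliques and for almost all graphs. Finally, we answer their question in the negative, by constructing connected graphs with $n_0(H)\ge r(H)^{1+\varepsilon}$.

## 1 Introduction

The Ramsey number $r(G,H)$ is the least $N$ such that every red/blue colouring of the edges of $K_N$ contains a red $G$ or a blue $H$. We write $r(H)=r(H,H)$. Exact formulas for these numbers are rare. One of the oldest concerns the disjoint union $nH$ of $n$ copies of $H$.

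**Theorem 1** (Burr, Erdős and Spencer [3]). *If $H$ has no isolated vertices, then there is a constant $c(H)$ such that for all large $n$*
$$r(nH)=(2|H|-\alpha(H))n+c(H).$$

Let $n_0(H)$ be the least positive integer from which this formula always holds. The original proof gave no bound on it. Burr [2] obtained one that is triple exponential in $k=|H|$, and Bucić and Sudakov [1] reduced this to $2^{O(k)}$. Sulser and Trujić [10] then proved the bound $2^{O(\Delta\log^2\Delta)}k$ for graphs of maximum degree $\Delta$, and $2^{O(\sqrt m\log^2m)}$ for graphs with $m$ edges. Our first result improves all of these.

**Theorem 2.** *There is a constant $C$ such that the following holds. Let $H$ have $k$ vertices, none isolated, and $m$ edges. Let $\Delta,\alpha,\chi$ be its maximum degree, independence number and chromatic number. Then $n_0(H)$ is at most each of*
$$\text{(a) }\ 2^{C\Delta}k,\qquad \text{(b) }\ 2^{C\sqrt m},\qquad \text{(c) }\ k^C2^{\alpha}\,r(H),\qquad \text{(d) }\ r(H)^{C\chi}.$$

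Parts (a) and (b) use a recent embedding theorem of Draganić and Sudakov [5], which our other main results do not need. Both are optimal apart from the value of $C$, as Proposition 15 and complete graphs show. Since $\chi=O(\log r(H))$, part (d) is always at most quasipolynomial in $r(H)$. Almost all graphs have $\alpha\le2\log_2k$ and $r(H)\ge 2^{\Omega(k)}$, so for them (c) gives $r(H)^{1+o(1)}$. For cliques, (c) and the value of $c(K_k)$ from [1, Theorem 3] give the following.

**Corollary 3.** *There is a constant $C$ such that $r(nK_k)=(2k-1)n+r(K_{k-1})-2$ whenever $k\ge2$ and $n\ge k^Cr(K_k)$.*

The formula can only hold when $2kn\ge r(K_k)-r(K_{k-1})$, and this difference is $\Omega(r(K_k))$ for infinitely many $k$. For these $k$ the corollary is tight up to a polynomial factor.

Bucić and Sudakov [1, Section 5] raised the problem of showing that $n_0(H)=O(r(H))$. Sulser and Trujić [10] also discuss bounds of this kind. We show that it is false.

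**Theorem 4.** *There are $\varepsilon>0$ and infinitely many connected graphs $H$ of chromatic number $65$ with $n_0(H)\ge r(H)^{1+\varepsilon}$.*

Thus, for graphs of bounded chromatic number, the threshold is polynomial in $r(H)$ but need not be linear.

Our tools also apply to the asymmetric problem. Let $\mathcal D(G)$ be the family of graphs obtained by deleting a maximal independent set from $G$. In a Ramsey number, a family stands for any one of its members. The next formula was known for $n\ge2^{Ck}$ [1] and for $n\ge Ck^{10}r(G,H)^2$ [10].

**Theorem 5.** *There is a constant $C$ such that the following holds. Let $G$ and $H$ each have an edge, let $H$ be connected and let $k=\max(|G|,|H|)$. If $n\ge k^Cr(G,H)$, then*
$$r(G,nH)=n|H|+r(\mathcal D(G),H)-1.$$

## 2 Preliminaries

A *packing* is a family of vertex-disjoint copies of a graph. Given $H$ as in Theorem 2, we fix a maximum independent set $I$ and write
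$$F=H-I,\qquad \tau=k-\alpha=|F|,\qquad r=r(H).$$
We use the Erdős–Szekeres bound $r(K_x,K_y)\le\binom{x+y}{x}$. A random colouring, applied to a subgraph of minimum degree $d$, shows that every graph $G$ of degeneracy $d$ satisfies
$$2^{d/2}\le 2r(G).\tag{1}$$

**Lemma 6.** *Let $G$ have at most $k$ vertices and maximum degree at most $\Delta$, where $\Delta\ge 1$. A set of $N\ge4k$ vertices with no red $G$ has average blue degree at least $N/(8\Delta)$.*

**Proof.** Otherwise at least $N/2$ vertices have blue degree below $N/(4\Delta)$. We can embed a red $G$ among them greedily, since each step has at least $N/4-(k-1)$ choices. ∎

Next we collect ways of embedding a graph into a host with many cliques.

**Theorem 7** (Draganić and Sudakov [5, Theorem 1.6]). *Let $k,\Delta\ge1$ be integers. An $N$-vertex graph with at least $2k^{2\Delta}N^{2\Delta}$ cliques of order $4\Delta$ contains every graph with at most $k$ vertices and maximum degree at most $\Delta$.*

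Call $G$ *$(t,K)$-embeddable* if, for every $0<\delta\le1$, it is contained in every graph with $N\ge K\delta^{-4}$ vertices and at least $(\delta N)^t$ cliques of order $t$. Part (i) below follows [5, Section 3.2]. Part (ii) is a simple form of an argument of Chen and Lin [4, Lemma 2.1].

**Lemma 8.** *Let $G$ have at most $k$ vertices.*

*(i) If $s\ge 1$ and deleting at most $s$ vertices from $G$ leaves maximum degree at most $s$, then $G$ is $(5s,2k)$-embeddable.*

*(ii) If $G$ has degeneracy $d\ge1$ and chromatic number $q$, then $G$ is $(4dq,5k^2)$-embeddable.*

**Proof.** (i) Some $s$-clique of the host lies in at least $\delta^{5s}N^{4s}\ge2k^{2s}N^{2s}$ cliques of order $5s$. Place the deleted vertices on it, and apply Theorem 7 in its common neighbourhood.

(ii) Let $\Omega_i$ be the set of ordered cliques of order $2di$. We have $|\Omega_{2q}|\ge(\delta N)^{4dq}$ and $|\Omega_q|\le N^{2dq}$. Hence some $h$ with $q<h\le2q$ satisfies
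$$|\Omega_h|\ge(\delta^2N)^{2d}|\Omega_{h-1}|\ge(5k^2N)^d|\Omega_{h-1}|.$$
Split each $Q\in\Omega_h$ into consecutive blocks $Q_1,\dots,Q_h$ of size $2d$, and let $A_i$ be the common neighbourhood of $Q\setminus Q_i$. Call $Q$ *bad* if there are $i\le q$ and a set $X$ of at most $d$ vertices, all adjacent to all of $Q_i$, with fewer than $k$ common neighbours in $A_i$.

Given $i$, $X$ and $Q\setminus Q_i$, there are at most $k^{2d}$ such choices of $Q_i$. As $q\le d+1\le2^d$, the number of bad cliques is at most
$$q(2N)^dk^{2d}|\Omega_{h-1}|<|\Omega_h|.$$
Fix a clique $Q$ that is not bad and a proper $q$-colouring of $G$. Embed $G$ in a degeneracy order, sending colour class $i$ into $A_i$. The images of the at most $d$ earlier neighbours of a vertex in class $i$ are adjacent to all of $Q_i$. So this vertex has at least $k$ candidates, and one of them is unused. ∎

**Lemma 9.** *Let $G$ be $(t,K)$-embeddable, where $K\ge1$, and let $\delta=2^{-2t-1}$. A set of $N\ge K\delta^{-4}$ vertices with no copy of $G$ in one colour has at least $(\delta N)^t$ cliques of order $t$ in the other. In particular, $r(G)\le K\delta^{-4}$.*

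**Proof.** Any $4^t$ vertices contain a monochromatic $t$-clique. So there are at least $\binom Nt/\binom{4^t}t\ge2(\delta N)^t$ such cliques, and fewer than $(\delta N)^t$ have the colour that avoids $G$. ∎

We now define the parameter that controls our upper bounds. A pair $(R,B)$ of disjoint vertex sets is *polarised* if $R$ has no blue $H$ and $B$ has no red $H$. A *crossing copy* in $(R,B)$ is a red $H$ with $F$ in $R$ and $I$ in $B$, or a blue $H$ with $F$ in $B$ and $I$ in $R$. Let $\mu=\mu(H)$ be the least integer $\mu\ge r$ such that every polarised pair with $|R|,|B|\ge\mu$ has a crossing copy.

**Lemma 10.** *We have $\mu\le2^{\alpha+1}r$. If $H$ is $(t,K)$-embeddable, where $K$ is a positive integer, then $\mu\le2^{24t+12}K$.*

**Proof.** Let $(R,B)$ be polarised with $|R|=|B|=M$. By symmetry, assume that at least half of the edges between $R$ and $B$ are red. If $M\ge2t^2$, then by convexity the average number of common red neighbours in $R$ of a $t$-subset of $B$ is at least
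$$M\binom{M/2}{t}\Big/\binom Mt\ge2^{-t}(1-t^2/M)M\ge2^{-t-1}M.\tag{2}$$
Taking $t=\alpha$ and $M=2^{\alpha+1}r$ gives $\alpha$ vertices of $B$ with $r$ common red neighbours in $R$. These neighbours contain a red $H$, and hence a red $F$. This proves the first bound.

For the second, put $\delta=2^{-2t-1}$ and $M=K\delta^{-12}$, so that $M\ge r$ by Lemma 9. By (2), at least $\delta\binom Mt$ of the $t$-sets $Q'\subseteq B$ have at least $\delta M$ common red neighbours in $R$. By Lemma 9, each such $Q'$ is completely joined in red to at least $(\delta^2M)^t$ red $t$-cliques $Q\subseteq R$.

Choose a random bijection $\phi:R\to B$. Form a graph on $R$ by joining $x$ and $y$ when $xy$, $x\phi(y)$ and $\phi(x)y$ are all red. Since $\phi(Q)=Q'$ with probability $1/\binom Mt$, for some $\phi$ this graph has at least $(\delta^3M)^t$ cliques of order $t$. It therefore contains $H$. Applying $\phi$ to the images of $I$ gives a red crossing copy. ∎

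## 3 A tiling lemma

In this section $G$ and $F$ are arbitrary graphs. An *$F$-tiling* of a set is a packing of copies of $F$ in it that misses fewer than $|F|$ vertices. We look for a set that can still be tiled after any part of a large reservoir has been used elsewhere.

**Lemma 11.** *There is an integer $C_1$ such that the following holds. Let $k\ge 2$ and $1\le\Delta\le k$, and let $G$ and $F$ have at most $k$ vertices and maximum degree at most $\Delta$. Let $r\ge\max(k,r(G,F))$ and $w\ge kr$, and let $\lambda$ be either $k^{C_1}$ or $2^{C_1\Delta}$.*

*If $V$ has no red $G$ and $\lambda w\le z\le|V|/2$, then there are $W\subseteq A\subseteq V$ with $|W|=w$ and $|A|=z$ such that $A\setminus X$ has a blue $F$-tiling for every $X\subseteq W$.*

As in [1, 10], the proof uses absorption and the following template. Connectors of the kind used below go back to Lo and Markström [8], and we find them by dependent random choice [6]. The idea of using copies in which a vertex has many replacements comes from [10].

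**Proposition 12** (Montgomery [9]; see [1, Proposition 9]). *For every $\ell\ge 1$ there is a bipartite graph of maximum degree at most $40$ with parts $X\cup Y$ and $Z$, where $X,Y$ are disjoint, $|X|=|Y|=2\ell$ and $|Z|=3\ell$, such that $X'\cup Y$ has a perfect matching to $Z$ for every $\ell$-set $X'\subseteq X$.*

**Proof of Lemma 11.** Put $f=|F|$ and $p=1/(8\Delta)$. We work in the blue graph on $N=\lambda w$ vertices of $V$. All inequalities below hold when $C_1$ is large, and the first three steps use at most $p^{55}N$ vertices in total.

Any $r$ vertices contain a copy of $F$. So if some vertices have $r$ unused common neighbours, then there is an unused $(f-1)$-set that forms a copy of $F$ with each of them.

*Step 1: connectors.* Call an ordered pair of vertices *poor* if it has fewer than $p^2N/32$ common neighbours. Let $U_0$ be the neighbourhood of a random vertex. By Lemma 6, $\mathbb E|U_0|^2\ge p^2N^2$. The expected number $P$ of poor pairs in $U_0$ is at most $p^2N^2/32$. So we can fix $U_0$ with $|U_0|^2-16P\ge p^2N^2/2$.

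Let $U$ consist of the vertices of $U_0$ with at most $|U_0|/4$ poor partners in $U_0$. Then $|U|\ge3|U_0|/4\ge pN/2$.

For distinct $u,v\in U$, at least $|U_0|/2$ vertices $y$ form a poor pair with neither. Choose an unused such $y$. Then choose disjoint unused $(f-1)$-sets $D,D'$ such that $D+u$, $D+y$, $D'+y$ and $D'+v$ all contain $F$. The set $L=D\cup D'\cup\{y\}$ has $2f-1$ vertices, and both $L+u$ and $L+v$ can be tiled perfectly. We call $L$ a *connector* for $u,v$.

*Step 2: flexible sets.* Let $X_0\subseteq U$ have size $\ell\ge r$. We build $A_0\supseteq X_0$ with $|A_0|\le250k\ell$ that has an $F$-tiling after any subset of $X_0$ is deleted.

Take the graph of Proposition 12, and identify $X\supseteq X_0$ and $Y$ with disjoint subsets of $U$. The unused part of $U$ always has at least $pN/4$ vertices. By Lemma 6 and convexity, it contains $40$ vertices with at least $(p/2)^{40}pN/4\ge r$ unused common neighbours. So for each $\zeta\in Z$ we can choose a new $(f-1)$-set $D_\zeta$, and a new vertex $u_{v\zeta}\in U$ for each template edge $v\zeta$, such that $D_\zeta+u_{v\zeta}$ contains $F$. For each template edge we also choose a new connector $L_{v\zeta}$ for $v,u_{v\zeta}$. All these vertices, together with $X\cup Y$, form $A_0$.

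Suppose that part of $X_0$ is deleted. Remove copies of $F$ from the rest of $X$ and discard fewer than $f$ vertices, so as to leave an $\ell$-set $X'$. Take a perfect matching between $X'\cup Y$ and $Z$. For each matching edge $v\zeta$, tile $L_{v\zeta}+v$ and $D_\zeta+u_{v\zeta}$. For every other template edge, tile $L_{v\zeta}+u_{v\zeta}$. This covers all remaining vertices.

*Step 3: the reservoir.* We find $W'\subseteq A'$ with $|W'|=w+k$ such that $A'$ has an $F$-tiling after any subset of $W'$ is deleted. If $\lambda=k^{C_1}$, apply Step 2 with $\ell=w+k$, and take $W'=X_0$ and $A'=A_0$.

Now let $\lambda=2^{C_1\Delta}$, and put $\delta=2^{-10\Delta-1}$ and $\ell=8r/\delta^2$. By Lemmas 8(i) and 9, any $U'\subseteq U$ with $|U'|\ge|U|/2$ has at least $(\delta|U'|)^{5\Delta}$ cliques of order $5\Delta$. Some $\Delta$-clique lies in at least $\delta^{5\Delta}|U'|^{4\Delta}$ of them, and so has at least $\delta^2|U'|\ge r$ common neighbours in $U'$. Fix a vertex of $F$. Embed its neighbours in this clique and the rest of $F$ in the common neighbourhood.

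Repeating this gives disjoint copies $F_1,\dots,F_\ell$ in $U$ and vertices $x_i\in F_i$ such that at least $\delta^2|U|/4$ vertices of $U$ can replace $x_i$ in $F_i$. There are at least $2r|U|$ possible replacements in all. Hence at least $r|U|/\ell=\delta^2|U|/8$ vertices can each replace at least $r$ of the $x_i$. Choose $W'$ among these vertices, outside the $F_i$. Apply Step 2 to $X_0=\{x_1,\dots,x_\ell\}$, and let $A'=W'\cup A_0\cup\bigcup_iF_i$. This uses $O(w/\delta^2)$ vertices.

If part of $W'$ is deleted, remove copies of $F$ from the rest of $W'$ until fewer than $r$ vertices remain. Let these replace distinct vertices $x_i$, and use all $\ell$ resulting copies. What is left is $A_0$ minus a subset of $X_0$, which has an $F$-tiling.

*Step 4: adjusting the size.* Add disjoint copies of $F$ from $V$ to $A'$ until its size lies in $[z,z+f-1]$. Delete the surplus from $W'$, and let $W$ consist of $w$ of the remaining vertices of $W'$. ∎

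## 4 Ramsey number of copies

### 4.1 Asymmetric problem

This case shows the use of the reservoir in its simplest form.

**Proof of Theorem 5.** The lower bound holds for all $n$ by the construction in [1, Section 4.1]. For the upper bound, take a colouring on $n|H|+r(\mathcal D(G),H)-1$ vertices with no red $G$. Put $r=r(G,H)$, $b=2kr$ and $w=kb$. Apply Lemma 11 with $F=H$, $\lambda=k^{C_1}$ and $z=\lambda w$ to obtain $W\subseteq A$.

A maximal blue $H$-packing outside $A$ leaves fewer than $r$ vertices. Each of them with at least $b$ blue neighbours in $W$ can in turn be placed in a blue $H$ with $|H|-1$ unused vertices of $W$. Let $E$ be the set of the others.

The set $E$ has no blue $H$. It also has no red member of $\mathcal D(G)$, since any $k-1$ or fewer of its vertices have at least $w-(k-1)b\ge k$ common red neighbours in $W$. So $|E|<r(\mathcal D(G),H)$, and at least $n|H|$ vertices lie outside $E$. Tiling the rest of $A$ leaves fewer than $|H|$ of them uncovered, which gives a blue $nH$. ∎

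### 4.2 Symmetric problem

We begin with the extremal colourings of Burr [2], which also appear in [1, Theorem 12]. Let $E$ be a coloured complete graph, possibly empty. A *standard colouring* on $(R,B,E)$ adds to it a red clique $R$ and a blue clique $B$. All edges between $R$ and $E$ are blue, and all edges leaving $B$ are red.

Define the *gain* of a red copy $H'$ of $H$ to be $\tau-|H'\cap R|$, and that of a blue copy to be $k-|H'\cap B|$. Copies that avoid $E$ have no positive gain. Taking $R$ and $B$ infinite, let $g_R(E)$ and $g_B(E)$ be the largest total gains of a finite red packing and a finite blue packing. Put
$$\gamma=\max_E\big(|E|-g_R(E)-g_B(E)\big).$$

If $E$ contains a red $F$, then deleting its $\tau$ vertices lowers $g_R$ by at least $\tau$. If $E\cup R$ contains a blue $H$, then deleting its at most $k$ vertices in $E$ lowers $g_B$ by at least $k$. Deleting vertices never raises either gain. So it suffices to consider *reduced* $E$, meaning those for which neither happens. These have fewer than $r$ vertices, so the maximum exists. The empty set shows that $\gamma\ge0$.

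**Theorem 13.** *There is a constant $C$ such that for all $n\ge\min(k^C,2^{C\Delta})\,\mu(H)$,*
$$r(nH)=(k+\tau)n+\gamma-1.$$
*In particular, $c(H)=\gamma-1$.*

A *tie of order $j$* is a set of $(k+\tau)j$ vertices that contains both a red $jH$ and a blue $jH$. The arguments in [1, 3] use ties of order one. Allowing larger orders lets us build ties from crossing copies alone.

**Lemma 14.** *Let $j\ge2\mu/\tau$, and let $(R,B)$ be polarised with $|R|,|B|\ge4kj$. After possibly exchanging the colours and the roles of $R$ and $B$, there are $R'\subseteq R$ and $B'\subseteq B$ with $|R'|=\tau j$ and $|B'|=kj$ whose union is a tie.*

**Proof.** Since $r\le kj$, we can greedily find disjoint sets $B_1,B_2\subseteq B$, each the vertex set of a blue $jH$. For $i=1,2$, take a maximal packing of red crossing copies in $(R,B_i)$. If either has at least $j$ members, we are done. Otherwise each uses at most $\tau j$ vertices of $R$ and misses a set $B_i'\subseteq B_i$ of size at least $\tau j$.

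Find a red $jH$ in $R$ that avoids both packings, and call its vertex set $R_1$. Take a maximal packing of blue crossing copies in $(R_1,B)$. Again we are done if it has at least $j$ members. Otherwise it misses at least $\tau j$ vertices of $R_1$. It also uses at most $\tau j$ vertices of $B$, so it misses at least $\tau j/2\ge\mu$ vertices of some $B_i'$. These two missed sets form a polarised pair with no crossing copy, contrary to the definition of $\mu$. ∎

The proof of Theorem 13 has three stages. We show that any tie can be extended to cover all but a small exceptional set. We then find a tie that has two reservoirs and is almost standard. Finally, we use the reservoirs to reproduce the gains available in a standard colouring. The first two stages follow the plan of [1].

**Proof of Theorem 13.** For the lower bound, take a reduced $E$ attaining $\gamma$. Then $g_R(E)+g_B(E)\le|E|<n$. The standard colouring with
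$$|R|=\tau n-1-g_R(E),\qquad |B|=kn-1-g_B(E)$$
has $(k+\tau)n+\gamma-2$ vertices. By the definition of the gains, it has no monochromatic $nH$.

For the upper bound, fix a colouring on $N\ge(k+\tau)n-1$ vertices with no monochromatic $nH$. We show that $N\le(k+\tau)n+\gamma-2$. Put $\kappa=\Delta+1$. Every vertex of $I$ has a neighbour in $F$, so $k\le\kappa\tau$. Let $\lambda$ be as in Lemma 11, and set
$$e=26\kappa^2\mu,\qquad b=2ke,\qquad w=\kappa b,\qquad t_0=\lceil\lambda w/\tau\rceil\le104\lambda\kappa^4\mu.$$
Since $\kappa\le\min(k,2^\Delta)$, we may assume that $n\ge13\kappa t_0$.

**Claim 1.** *For every tie $T_0$ there is a disjoint tie $T_1$, possibly empty, such that at most $e$ vertices lie outside $T_0\cup T_1$.*

*Proof.* Take $T_1$ as large as possible. Let $t<n$ be the order of the tie $T_0\cup T_1$, and let $E$ be its complement. Then $|E|\ge(k+\tau)(n-t)-1$, and $E$ has no monochromatic $(n-t)H$. So a maximal packing of either colour in $E$ misses at least $\tau|E|/(k+\tau)\ge|E|/(2\kappa)$ vertices.

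The two missed sets share fewer than $r$ vertices, so $E$ contains a polarised pair with both sides of size at least $|E|/(2\kappa)-r$. If $|E|>e$, this is at least $12\kappa\mu\ge4k\lceil2\mu/\tau\rceil$. Lemma 14 then gives a further tie, contradicting the choice of $T_1$. ∎

**Claim 2.** *After possibly exchanging the colours, there is a polarised pair $(R_2,B_2)$ with $|R_2|\ge2\tau t_0$ and $|B_2|\ge2kt_0$ in which every vertex of $R_2$ has fewer than $r$ blue neighbours in $B_2$.*

*Proof.* Removing maximal packings from the whole colouring gives a polarised pair with both sides of size at least $\tau n-r\ge12kt_0$. By Lemma 14, we may assume that there is a polarised pair $(R_1,B_1)$ with $|R_1|=3\tau t_0$ and $|B_1|=3kt_0$ whose union is a tie. Apply Claim 1 to this tie, and define $T_1,t,E$ as there.

Take a maximal packing of blue copies of $H$ that have one vertex in $R_1$ and the rest in $B_1$. Suppose that it has at least $2e$ members. Extend it inside $B_1$ until fewer than $r$ vertices of $B_1$ are uncovered, and add the blue copies in $T_1$. The resulting packing covers at least
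$$kt+2e-r\ge kt+|E|\ge kn$$
vertices, a contradiction.

So the packing has fewer than $2e$ members. Deleting it from $(R_1,B_1)$ leaves a pair $(R_2,B_2)$ of the required sizes. If a vertex of $R_2$ had $r$ blue neighbours in $B_2$, it could replace a vertex of a blue $H$ among them, contradicting maximality. ∎

Apply Lemma 11 in $R_2$ for red copies of $F$, and in $B_2$ for blue copies of $H$. This gives $W_R\subseteq R_3\subseteq R_2$ and $W_B\subseteq B_3\subseteq B_2$ with
$$|R_3|=\tau t_0,\qquad|B_3|=kt_0,\qquad|W_R|=|W_B|=w.$$

Any red $F$-packing in $R_3$ extends greedily to a red $H$-packing with the copies of $I$ in $B_3$, even if $ke$ vertices of $B_3$ are forbidden. Indeed, each step has at least
$$kt_0-\alpha t_0-ke-\Delta r\ge w-ke-\Delta r>0\tag{3}$$
choices. In particular, $R_3\cup B_3$ is a tie. Apply Claim 1 to it, and from now on let $T_1,t,E$ refer to this application. Partition $E$ as follows.

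- $E_B$ consists of the vertices with at least $b$ blue neighbours in $W_B$.
- $E_R$ consists of the other vertices with at least $b$ red neighbours in $W_R$.
- $E_0$ consists of the rest.

**Claim 3.** *We have $|E_B|+g_B(E_0)\le k(n-t)-1$ and $|E_R|+g_R(E_0)\le\tau(n-t)-1$.*

*Proof.* We treat the two colours separately. In each we first build at most $e$ disjoint *special* copies of $H$ inside $E\cup W_R\cup W_B$. Together they use at most $ke$ vertices, so any $b$ vertices of a reservoir always include at least $r$ unused ones.

We start with blue. Put each vertex of $E_B$ in a blue $H$ together with $k-1$ of its blue neighbours in $W_B$. Next, take a blue packing of gain $g_B(E_0)$ in the standard colouring on $(R,B,E_0)$, all of whose members meet $E_0$. We reproduce each member in our colouring, keeping its vertices in $E_0$.

Its part in $B$ has no edges to the rest, and we embed this part in $W_B$. Each of its vertices in $R$ has at most $\Delta$ neighbours, all in $E_0$. These have at least $w-\Delta b=b$ common blue neighbours in $W_R$, so we can place the vertex there.

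If there are $h$ special copies, they use $kh-|E_B|-g_B(E_0)$ vertices of $B_3$, all in $W_B$. Tile the rest of $B_3$ and add the blue copies in $T_1$. This gives
$$t+\big\lfloor(|E_B|+g_B(E_0))/k\big\rfloor$$
disjoint blue copies. This number is less than $n$, which proves the first inequality.

For red, put each vertex of $E_R$ in a red $F$ together with $\tau-1$ of its red neighbours in $W_R$. Take a red packing of gain $g_R(E_0)$ in the standard colouring, all of whose members meet $E_0$. For each member, keep its part in $E_0$ and embed its part in $R$ into $W_R$. This is valid because there are no edges between these two parts.

In each of these partial copies of $H$, the missing vertices form an independent set. Every vertex already placed has fewer than $b$ blue neighbours in $W_B$. So the missing vertices can be placed greedily in $W_B$.

If there are $h$ special copies, they use $\tau h-|E_R|-g_R(E_0)$ vertices of $R_3$, all in $W_R$. Tile the rest of $R_3$ with red copies of $F$, extend them using (3), and add the red copies in $T_1$. This gives $t+\lfloor(|E_R|+g_R(E_0))/\tau\rfloor$ disjoint red copies, which proves the second inequality. ∎

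By Claim 3,
$$N=(k+\tau)t+|E_B|+|E_R|+|E_0|\le(k+\tau)n-2+|E_0|-g_R(E_0)-g_B(E_0),$$
and this is at most $(k+\tau)n+\gamma-2$. ∎

**Proof of Theorem 2.** We combine Theorem 13 with Lemma 10. Part (c) is immediate. For (a), use Lemma 8(i) with $s=\Delta$. For (b), use it with $s=\lceil\sqrt{2m}\rceil$, noting that at most $s$ vertices have degree above $s$ and that $k\le2m$. For (d), Lemma 8(ii) gives $\mu\le2^{O(d\chi)}k^2$, where $d$ is the degeneracy of $H$. Here $k\le r$, and $2^d\le r^4$ by (1). ∎

### 4.3 Lower bounds on the threshold

Sulser and Trujić [10] showed that a linear dependence on $k$ is needed in Theorem 2(a). We first check that the whole product $2^{\Theta(\Delta)}k$ is needed.

**Proposition 15.** *For every large $\Delta$ there are arbitrarily large graphs $H$ of maximum degree at most $\Delta$ with $n_0(H)\ge2^{\Omega(\Delta)}|H|$.*

**Proof.** Graham, Rödl and Ruciński [7] constructed, for every $D$, arbitrarily large graphs $G$ of maximum degree at most $D$ with $r(G)\ge2^{\Omega(D)}|G|$. Take $D=\lfloor\Delta/2\rfloor-3$, and add a Hamilton path to make $G$ connected. Obtain $G'$ by replacing each vertex with two adjacent twins. Deleting an independent set from $G'$ leaves a connected graph containing $G$. Let $H$ be the disjoint union of $G'$ and an edge.

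In a standard colouring, each vertex of $E$ can serve as an end of the extra edge in its own red copy of gain $1$. So $\gamma=0$ and $c(H)=-1$.

Now let $E$ have $r(G)-1$ vertices and no monochromatic $G$. Every red $G'$ then uses at least $\tau-1$ vertices of $R$, and every blue $G'$ lies in $B$. Taking $|R|=(\tau-1)n-1$ and $|B|=(k-2)n-1$ gives $r(nH)\ge(k+\tau-3)n+r(G)-2$. This exceeds $(k+\tau)n-1$ whenever $3n\le r(G)-2$. ∎

We turn to Theorem 4. Our graph will have a small set $J$ of vertices with very many common neighbours. A blue copy that avoids $B$ will have to put $J$ in $R$ and use almost all of $E$ as its common neighbourhood. We destroy these copies by giving each vertex of $R$ a few red neighbours in $E$. Sparse blue graphs inside $R$ then stop the new edges from helping red.

**Proof of Theorem 4.** Let $T_s$ be the balanced complete $64$-partite graph on $s$ vertices. By (1), $r(T_s)$ grows exponentially, so there are infinitely many $s$ with
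$$r(T_{s+1})\ge r(T_s)+4s.$$
Take a large such $s$, and put $S=T_s$ and $M=\lfloor s/64\rfloor$, so that $s\le65M$.

**Claim 4.** *There is an absolute constant $\eta>0$ such that every set $U$ with $|U|\ge2^M$ and no red $S$ has a vertex with at least $\eta|U|$ blue neighbours in $U$.*

*Proof.* Suppose not. For $i=0,\dots,64$ we build a red complete $i$-partite graph $P$ with parts of size $(66-i)M$. At every stage $|P|\le5000M$, so at least half of the vertices of $U$ have at most $10^4\eta M$ blue neighbours in $P$.

For small $\eta$, we have $10^4\eta\le1$, and there are at most $2^{M/2}$ such neighbourhoods. So $66M$ vertices outside $P$ share one of them. Delete this neighbourhood from $P$, add these vertices as a new part, and trim the parts. For $i=64$ we obtain a red $S$, a contradiction. ∎

We may assume that $1/\eta$ is an integer. Put $p=(\eta/16)^2$, and fix $0<\theta<1$ with $(8/\eta)^\theta\le\exp(p/4)$. Let
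$$j=\lfloor\theta M\rfloor,\qquad \rho=(8/\eta)^j\le\exp(pM/4).$$
There is a colouring $\Gamma$ of $K_\rho$ with no blue $K_{j,j}$ and no red $K_{M,M}$. Indeed, if each edge is blue independently with probability $p$, then the expected number of these subgraphs is at most
$$\rho^{2j}p^{j^2}+\rho^{2M}\exp(-pM^2)\le4^{-j^2}+\exp(-pM^2/2)<1.$$

*The graph.* Obtain $F$ from $S$ by adding an independent set $J$ of $j$ vertices joined to all of $S$. Let $S^+$ be $S$ with just one such vertex added. Put $a=r(F,S^+)-1$. Then
$$a\ge r(F,S),\qquad a\ge r(S)+3s,\qquad 2^{31M}\le a\le4^{66M}.\tag{4}$$
For the first inequality, add to an extremal colouring for $(F,S)$ a vertex with only blue edges, and note that $S^+$ minus any vertex contains $S$. The second holds because $F\supseteq S^+\supseteq T_{s+1}$. The last two follow from (1) and $|F|\le66M$.

Obtain $H$ from $F$ by attaching $2a$ *leaves* to each vertex of $S$ and adding $a-3s$ *petals*, each with neighbourhood $J$. This graph is connected, has chromatic number $65$, and has $a\le k\le3as$. The leaves and petals form an independent set $I$, and $F$ can be matched into $I$. So $I$ is maximum, $F=H-I$ and $\tau=s+j\le2s$.

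**Claim 5.** $r(H)\le4(4/\eta)^jk$.

*Proof.* Take a colouring on $N=4(4/\eta)^jk$ vertices. By symmetry, at least $N/2$ vertices have red degree at least $N/3$. A random $j$-set lies in the red neighbourhood of any one of them with probability at least $4^{-j}$. So some $j$-set is completely joined in red to a set $U$ of at least $2\eta^{-j}k$ of them. If $U$ contains a red $S$, we complete a red $H$ by choosing the petals in $U$ and the leaves greedily.

Otherwise, by Claim 4, fewer than $k/\eta$ vertices of $U$ have blue degree below $k$. Delete them. Apply Claim 4 $j$ times, each time passing to the blue neighbourhood of the vertex found. This gives $j$ vertices with at least $k\ge r(S)$ common blue neighbours in what remains of $U$. These neighbours contain a blue $S$, and we complete a blue $H$ as before. ∎

**Claim 6.** $c(H)\le a-\tau-2$.

*Proof.* By Theorem 13, it suffices to show that $|E|-g_R(E)\le a-\tau-1$ for every reduced $E$. We may assume that $|E|\ge a-\tau\ge a-2s$. Then $E$ has room for $S$ and all the petals.

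If $E$ had a blue $S$, we could put the petals in $E$, and put $J$ and the leaves in $R$. This would give a blue $H$ in $E\cup R$. So $E$ has no blue $S$ and no red $F$, and (4) gives $|E|\le a-1$.

Also $|E|\ge r(S)$ by (4), so $E$ has a red $S$. The same embedding with $B$ in place of $R$ gives a red $H$ that avoids $R$. Hence $g_R(E)\ge\tau$. ∎

*The colouring.* Let $n=\lfloor\rho a/M^3\rfloor$. Let $E$ be a colouring on $a$ vertices with no red $F$ and no blue $S^+$. Start from the standard colouring on $(R,B,E)$ with
$$|R|=\tau(n-1)-1,\qquad|B|=kn-1.$$

Since $r(K_{66M},K_{4M})\le\binom{70M}{4M}\le2^{24M}$, all but $2^{24M}$ vertices of $E$ can be covered by disjoint blue cliques of order $4M$. Group these cliques sixty at a time. This gives at least $a/(500M)$ disjoint sets $E_1,E_2,\dots$, each with $240M\ge3s$ vertices and no red $K_{61}$.

Split $R$ into $\lceil|R|/\rho\rceil\le a/(500M)$ *blocks* $R_1,R_2,\dots$ of size at most $\rho$. Recolour the inside of each block according to $\Gamma$. For each block $R_i$, recolour all edges between $R_i$ and $E_i$ red.

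**Claim 7.** *This colouring has no monochromatic $nH$.*

*Proof.* Since $H$ is connected, a blue copy lies either in $B$ or in $R\cup E$. Suppose the latter. Vertices of $R$ have blue degree less than $a+\rho\le2a$, so $S$ lies in $E$. As $E$ has no blue $S^+$, the set $J$ lies in $R$. Then $J$ has at most $a-3s$ common blue neighbours in $E$. It has fewer than $j$ in $R$, by the choice of $\Gamma$. But $J$ has $a-2s$ common neighbours in $H$, a contradiction. So all blue copies lie in $B$, and there is no blue $nH$.

Next we show that every red $F$ in $R\cup E$ lies in $R$. It cannot lie in $E$, so suppose that it has vertices $y\in R_i$ and $v\in E$. The red neighbours of $y$ in $E$ lie in $E_i$, so they meet at most $60$ parts of the complete multipartite graph $F$. Counting the part of $y$ too, at most $61$ parts meet $E$. Hence two parts of $S$ lie entirely in $R$. Both are joined to $v$ in red, so they lie in a single block. This gives a red $K_{M,M}$ in $\Gamma$, a contradiction.

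It follows that a red $H$ with fewer than $\tau$ vertices in $R$ has a vertex of $F$ in $B$. That vertex has at least $a-3s$ neighbours in the copy, none of them in $B$. So the copy has more than $a-3s-\tau>a/2$ vertices in $E$, and a packing contains at most one such copy. A red $nH$ would therefore need at least $\tau(n-1)>|R|$ vertices of $R$. ∎

The colouring has $(k+\tau)n+a-\tau-2$ vertices. Claims 6 and 7 give $r(nH)>(k+\tau)n+c(H)$, so $n_0(H)>n$. By Claim 5 and $k\le195Ma$,
$$\frac{n}{r(H)}\ge\frac{2^j}{2000M^4}\ge2^{\theta M/2}.$$
Finally, $r(H)\le2^{O(M)}$ by Claim 5 and (4). Hence $n\ge r(H)^{1+\varepsilon}$ for an absolute constant $\varepsilon>0$. ∎

## 5 Concluding remarks

Theorem 4 rules out a bound on $n_0(H)$ that is linear in $r(H)$. The natural remaining question is whether $n_0(H)\le r(H)^C$ for an absolute constant $C$. Theorem 2 gives this when $\chi$ is bounded, or when one of $\Delta$, $\alpha$ and $\sqrt m$ is $O(\log r(H))$. We have not proved it in general.

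By Theorem 13, it is enough to bound $\mu(H)$ by a polynomial in $r(H)$. By Lemma 10 and (1), this would follow if every $d$-degenerate graph on $k$ vertices were $(O(d),k^{O(1)})$-embeddable.

For cliques, a polynomial factor in $k$ separates Corollary 3 from the lower bound. It remains open whether $n_0(K_k)=O(r(K_k)/k)$.

## References

[1] M. Bucić and B. Sudakov, Tight Ramsey bounds for multiple copies of a graph, *Adv. Comb.* (2023), Paper No. 1.

[2] S. A. Burr, On the Ramsey numbers $r(G,nH)$ and $r(nG,nH)$ when $n$ is large, *Discrete Math.* 65 (1987), 215–229.

[3] S. A. Burr, P. Erdős and J. H. Spencer, Ramsey theorems for multiple copies of graphs, *Trans. Amer. Math. Soc.* 209 (1975), 87–99.

[4] W. Chen and Q. Lin, Ramsey numbers of degenerate graphs: a single-exponential bound, arXiv:2612.04043.

[5] N. Draganić and B. Sudakov, Ramsey numbers of sparse graphs: the power of many cliques, arXiv:2612.02430.

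[6] J. Fox and B. Sudakov, Dependent random choice, *Random Structures Algorithms* 38 (2011), 68–99.

[7] R. L. Graham, V. Rödl and A. Ruciński, On bipartite graphs with linear Ramsey numbers, *Combinatorica* 21 (2001), 199–209.

[8] A. Lo and K. Markström, $F$-factors in hypergraphs via absorption, *Graphs Combin.* 31 (2015), 679–712.

[9] R. Montgomery, Spanning trees in random graphs, *Adv. Math.* 356 (2019), 106793.

[10] A. Sulser and M. Trujić, Ramsey numbers for multiple copies of sparse graphs, *J. Graph Theory* 106 (2024), 843–870.
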